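# Entanglement Growth and Undamped Rényi Oscillations after a Weak Quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gapped interacting spin chains after a global quench of size $\delta$, at times $t=\tau/\delta^2$ where perturbation theory in $\delta$ breaks down. For chains with diagonal two-body scattering we solve the limit $\delta\to0$ for all $\tau$. The von Neumann entropy is $\Gamma\tau\log\delta^{-2}$ to leading order, and the Rényi entropies with $n>1$ grow by $n\Gamma\tau/(n-1)$, with $\Gamma$ given by a golden rule. The first-order oscillations of local observables are damped at a rate fixed by the scattering amplitudes. Those of the integer Rényi entropies are neither damped nor shifted in frequency. Neither integrability nor a pair structure of the initial state is needed, and we verify all hypotheses in a family of non-integrable chains. Without assumptions on the scattering we prove two-sided bounds, which show that the Ising chain in a strong tilted field acquires an entropy of order $\log(1/\delta)$. For the $E_8$ field theory we express the growth and damping rates through the spin form factors.

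*Introduction.—* The growth of entanglement after a quantum quench governs both local equilibration and the cost of simulating the dynamics. In integrable systems it is usually linear in time and is attributed to ballistic pairs of quasiparticles [1–3]. Weak quenches of gapped systems appear to behave differently. Building on Ref. [4], Castro-Alvaredo, Lencsés, Szécsényi and Viti [5] computed the Rényi entropies to first order in the quench size $\delta$. They found undamped oscillations at the particle masses, and their simulations of small longitudinal quenches in the Ising chain showed no visible growth. They left open whether higher orders damp the oscillations, and whether the entropy eventually grows.

Later work answers parts of these questions. Rényi growth rates of integrable models were obtained by spacetime duality [6] and, very recently, by resumming twist-field form factors [7]. The latter calculation assumes an initial state made of pairs, which the longitudinal quench does not produce [8]. Confining chains have been treated in a Gaussian approximation [9]. The fate of the oscillations is disputed. They are argued to persist in Ref. [10], while simulations and kinetic approximations [11] and a form factor expansion for the sine-Gordon model [12] indicate decay.

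In this Letter we settle both questions on the time scale $t\sim\delta^{-2}$, for the class of chains defined below. At such times the light cone contains finitely many excitations, which collide with finite probability. The picture of classical trajectories decorated with scattering phases is due to Sachdev and Young and has been applied to quenches [13]. Multiplets larger than pairs have also been considered [14]. We prove that this picture becomes exact as $\delta\to0$, and we derive from it the entanglement spectrum and the oscillations. The proofs are in the Supplementary Material (SM).

*Model.—* Our main example is the Ising chain

$$H=-\sum_j\left[\sigma^x_j\sigma^x_{j+1}+h_z\sigma^z_j+h_x\sigma^x_j\right].\tag{1}$$

More generally, let $H$ and $V=\sum_xV_x$ be translation invariant and of finite range. The system starts in the ground state of $H-\delta V$ and evolves with $H$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the half-chain density matrix, and $S$ and $S_n$ its von Neumann and Rényi entropies. The label "gs" refers to the ground state of $H$.

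An operator is *almost local* if operators on $[-r,r]$ approximate it with an error $O(r^{-\infty})$, that is, smaller than any power. We make two basic assumptions.

**(A) Gap.** The gap of $H-sV$ stays open for small $|s|$. The ground state of $H$ is $\mathcal U|0\rangle$, where $|0\rangle$ is a product state and $\mathcal U$ is a finite-time evolution under a translation-invariant sum of almost local terms. We conjugate all operators with $\mathcal U$ and set $H|0\rangle=0$. We require $H\ge c_0\mathcal N$ with $c_0>0$, where $\mathcal N=\sum_x\nu_x$ and $\nu_x$ projects off the vacuum at site $x$. Entropies always refer to the original spins.

**(B) Particles.** There are finitely many species $a$, created by translates $b^\dagger_{a,x}$ of almost local operators. The vectors $b^\dagger_{a,x}|0\rangle$ are orthonormal and orthogonal to $|0\rangle$. Their plane waves have smooth energies $\varepsilon_a(p)$, with velocities $v_a=\varepsilon_a'$, $v_a(0)=0$, and masses $m_a=\varepsilon_a(0)$.

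For a $k$-particle wave function $F$ put $\mathcal JF=\sum F(x_1,\dots,x_k)\,b^\dagger_{a_1,x_1}\cdots b^\dagger_{a_k,x_k}|0\rangle$, and let $H_0=\sum_j\varepsilon_{a_j}(p_j)$. For distinct velocities the Haag–Ruelle limits

$$W^\pm F=\lim_{s\to\pm\infty}e^{iHs}\mathcal Je^{-iH_0s}F$$

exist and define the out and in states [15].

*Kinetic Limit.—* To first order the quench adds to the vacuum the translates of $\delta\,\phi$, where $\phi=H^{-1}V_0|0\rangle$ and the vacuum component is removed. The fidelity susceptibility per site is $\chi=\sum_x\langle\phi|T^x\phi\rangle$, with $T$ the translation.

A *cluster* $c$ is a set of $k\ge1$ particles with velocities $v_1<\dots<v_k$, total momentum $P=0$ modulo $2\pi$, and energy $E$. The quench creates clusters with density $\delta^2d\mu$, where

$$d\mu(c)=|A(c)|^2\,2\pi\delta_{\rm D}(P)\prod_{j=1}^k\frac{dp_j}{2\pi},\qquad A(c)=\frac{\langle c,{\rm out}|V_0|0\rangle}{E},\tag{2}$$

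and $\delta_{\rm D}$ is the Dirac function. For $k=1$ the cluster is a particle at rest, whose amplitude we call $g_a$. The total mass of $\mu$ is at most $\chi$. Our first theorem uses the following further assumptions.

**(C) Diagonal two-body scattering.** For two particles, $W^-F=W^+(\mathsf S_{ab}F)$, where $\mathsf S_{ab}(p,q)$ is a phase that is smooth for $v_a(p)\ne v_b(q)$.

**(D) Sum rule.** The total mass of $\mu$ equals $\chi$.

**(E) No drifting clusters.** For $\mu$-almost every cluster, $v_1\le0\le v_k$.

Nothing is assumed about collisions of three or more particles. Define

$$\Gamma=\int d\mu(c)\,(v_k-v_1),\qquad \gamma_a=\int d\mu(c)\int dz\,\Big[1-\prod_{j:\ z\text{ between }0\text{ and }v_j}\mathsf S_{aa_j}(0,p_j)\Big].\tag{3}$$

Under (E) these satisfy $0\le{\rm Re}\,\gamma_a\le2\Gamma$.

Write $|a\rangle=\sum_xb^\dagger_{a,x}|0\rangle$ and $F_a^O=\langle0|O|a\rangle$. The twist operator $\mathcal T_n$ permutes $n$ replicas of the right half-chain cyclically, so that ${\rm Tr}\rho^n=\langle\mathcal T_n\rangle$ [16]. Put $\hat F_a^{\mathcal T_n}=\langle0|\mathcal T_n|a\rangle/\langle0|\mathcal T_n|0\rangle$, with the particle in one replica.

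**Theorem 1.** *Assume (A)–(D). Let $\delta\to0$ with $\tau=\delta^2t$ in a compact subset of $(0,\infty)$.*

*(i) For every non-integer $\alpha>0$,*

$$\sum_{j>\delta^{-2\alpha}}\lambda_j= e^{-\Gamma\tau}\sum_{N>\alpha}\frac{(\Gamma\tau)^N}{N!}+o(1),\qquad\text{and}\qquad S(t)=[\Gamma\tau+o(1)]\log\delta^{-2}.\tag{4}$$

*(ii) For every local Hermitian $O$,*

$$\langle O(t)\rangle-\langle O\rangle_{\rm gs}=2\delta\,{\rm Re}\sum_ag_aF_a^O\,e^{-im_at-\gamma_a\tau}+o(\delta).\tag{5}$$

*(iii) Assume also (E). For real $n>1$,*

$$S_n(t)=S_n^{\rm gs}+\frac n{n-1}\Gamma\tau+o(1),\tag{6}$$

*and for integer $n\ge2$,*

$$\frac{dS_n}{dt}=\frac d{dt}\Big[\frac{2n\delta}{1-n}\,{\rm Re}\sum_ag_a\hat F_a^{\mathcal T_n}e^{-im_at}\Big]+o(\delta).\tag{7}$$

The bracket in Eq. (7) is the first-order result of Ref. [5]. It therefore describes the Rényi oscillations for arbitrarily large $\tau$, even though the corresponding first-order formula for local observables fails.

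The mechanism is as follows. A cluster is *split* if it has particles on both sides of the cut, and the number of split clusters is Poissonian with mean $\Gamma\tau$. Each of them is in a superposition of about $\delta^{-2}$ birthplaces, so it contributes $\log\delta^{-2}$ to $S$. For the same reason, histories with a split cluster drop out of ${\rm Tr}\rho^n$ when $n>1$.

The oscillations come from a particle at rest, which is dephased by every particle that passes it. This gives Eq. (5). But a particle passing the cut belongs to a split cluster. The twist operator thus selects exactly the histories in which no dephasing takes place.

The hypotheses hold in non-integrable models. Let $d_x$ be hard-core bosons, with $\nu_x=d_x^\dagger d_x$ and $\sigma^z_x=1-2\nu_x$, and take

$$H=\sum_x\big[M\nu_x-(d_x^\dagger d_{x+1}+{\rm h.c.})+U_1\nu_x\nu_{x+1}+U_2\nu_x\nu_{x+2}\big],\qquad V=\sum_x(d_x+d_xd_{x+1}+{\rm h.c.}).\tag{8}$$

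This is the XXZ chain in a field with a second-neighbour coupling. To make its vacuum entangled, regard Eq. (8) as written in the frame of (A), with $\mathcal U=\exp(i\vartheta\sum_x\sigma^w_x\sigma^w_{x+1})$, $\sigma^w=(\sigma^x+\sigma^z)/\sqrt2$ and $0<\vartheta<\pi/4$. For $|U_1|+2|U_2|<2$ and large $M$, all of (A)–(E) hold. Moreover $\Gamma$, ${\rm Re}\,\gamma$ and the amplitude in Eq. (7) are nonzero (SM, Section 6).

*Longitudinal Field Quench.—* For $h_x,h_z\ne0$ the chain (1) is not integrable [17], and its scattering is not known to be elastic. Growth of the entropy does not depend on this. Let $v_{\rm LR}$ be the Lieb–Robinson velocity.

**Theorem 2.** *Assume only (A) and (B). There is a constant $C$ such that, for every fixed $\tau=\delta^2t>0$,*

$$\Gamma\tau\,e^{-2v_{\rm LR}\chi\tau}\le\liminf_{\delta\to0}\frac{S(t)}{\log\delta^{-2}}\le\limsup_{\delta\to0}\frac{S(t)}{\log\delta^{-2}}\le C\tau.\tag{9}$$

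*For the chain (1) with a fixed finite ratio $h_x/h_z\ne0$ and sufficiently strong fields, the quench of $h_x$ satisfies (A) and (B), and $\Gamma>0$.*

In particular $\sup_tS(t)\ge{\rm const}\times\log(1/\delta)$. Weakening the quench postpones the growth of entanglement, but does not keep the entropy bounded.

The scaling limit at $h_z=1$ is the $E_8$ field theory, whose eight particles scatter diagonally [18]. Condition (E) is automatic in a relativistic theory, and (D) is the usual completeness of asymptotic states. We do not construct the continuum theory, so the next formulas have the status of bootstrap results: they follow by inserting the exact data into Eqs. (2) and (3).

With $\delta$ the change of the longitudinal coupling and $F^\sigma$ the spin form factors [19], we get $g_aF_a^O\to F_a^\sigma F_a^O/m_a^2$ in relativistic normalization, and

$$\Gamma=\sum_{k\ge2}\sum_{a_1,\dots,a_k}\int_{\theta_1<\dots<\theta_k}\prod_j\frac{d\theta_j}{2\pi}\;2\pi\delta_{\rm D}(P)\,\frac{|F^\sigma_{a_1\dots a_k}|^2}{E^2}\,(\tanh\theta_k-\tanh\theta_1).\tag{10}$$

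Every cluster contributes a non-negative amount to $\Gamma$ and to ${\rm Re}\,\gamma_a$. Keeping only pairs of the lightest particle, of mass $m$, gives

$$\delta^2\Gamma\ge\frac m\pi\int_0^\infty d\theta\,|K|^2\sinh\theta,\qquad \delta^2\,{\rm Re}\,\gamma_a\ge\frac m\pi\int_0^\infty d\theta\,|K|^2\sinh\theta\,[1-{\rm Re}\,\mathsf S_{a1}(\theta)],\tag{11}$$

where $|K(\theta)|=|\delta\,F^\sigma_{11}(2\theta)|/(2m^2\cosh^2\theta)$. Both integrals are strictly positive. Hence the entropies grow and the oscillations of the magnetization decay, while the Rényi oscillations persist.

For a 5% quench, Ref. [5] quotes $\max|K|\sim10^{-3}$. The pair term then suggests a time scale $mt\sim10^6$ or longer, far beyond the range $mt\le170$ simulated there for such quenches.

*Transverse Field Quench.—* The free theory at $h_x=0$ provides a check. Only pairs are created, so the first relation in Eq. (11) is an equality, with $K$ the fermionic pair amplitude. Equation (6) then gives the Rényi slope of Ref. [20], and Eq. (4) gives the small-$K$ limit of Ref. [2]. Setting $\mathsf S=-1$ yields $\delta^2\gamma=\frac{2m}\pi\int_0^\infty d\theta\,|K|^2\sinh\theta$, the relaxation rate familiar from Ref. [21].

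*Discussion.—* On the kinetic time scale, linear growth and undamped Rényi oscillations coexist. These oscillations are therefore no evidence that local observables fail to relax. The limits $n\to1$ and $\delta\to0$ do not commute: the pole in Eq. (6) is replaced by the logarithm in Eq. (4).

Several questions remain open. We have not determined the oscillations of the von Neumann entropy, or the $O(1)$ correction to Eq. (4), which will matter at moderate $\delta$. For the lattice model (1) we have proved Theorem 2 but not (C) and (D). Finally, we take $\delta\to0$ before $\tau\to\infty$, so the much later times at which three-body collisions act are not covered.

## References

1. P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010.
2. M. Fagotti and P. Calabrese, Phys. Rev. A **78**, 010306 (2008).
3. V. Alba and P. Calabrese, PNAS **114**, 7947 (2017).
4. G. Delfino, J. Phys. A **47**, 402001 (2014); G. Delfino and J. Viti, J. Phys. A **50**, 084004 (2017).
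5. O. A. Castro-Alvaredo, M. Lencsés, I. M. Szécsényi and J. Viti, arXiv:2001.10007.
6. B. Bertini, K. Klobas, V. Alba, G. Lagnese and P. Calabrese, Phys. Rev. X **12**, 031016 (2022).
7. E. Di Salvo, J. De Nardis and D. Schuricht, arXiv:2612.02423.
8. K. Hódsági, M. Kormos and G. Takács, JHEP **08** (2019) 047.
9. S. Scopa, P. Calabrese and A. Bastianello, arXiv:2111.11483.
10. G. Delfino and M. Sorba, arXiv:2107.13240 and arXiv:2403.13477.
11. C.-J. Lin and O. I. Motrunich, Phys. Rev. A **95**, 023621 (2017); J. H. Robertson, R. Senese and F. H. L. Essler, arXiv:2307.04466.
12. A. Cortés Cubero and D. Schuricht, J. Stat. Mech. (2017) 103106.
13. S. Sachdev and A. P. Young, Phys. Rev. Lett. **78**, 2220 (1997); H. Rieger and F. Iglói, Phys. Rev. B **84**, 165117 (2011); M. Kormos and G. Zaránd, arXiv:1507.02708.
14. B. Bertini, E. Tartaglia and P. Calabrese, arXiv:1802.10589; A. Bastianello and M. Collura, arXiv:2001.01671.
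15. S. Bachmann, W. Dybalski and P. Naaijkens, arXiv:1412.2970.
16. J. L. Cardy, O. A. Castro-Alvaredo and B. Doyon, J. Stat. Phys. **130**, 129 (2008).
17. Y. Chiba, Phys. Rev. B **109**, 035123 (2024).
18. A. B. Zamolodchikov, Int. J. Mod. Phys. A **4**, 4235 (1989).
19. G. Delfino and G. Mussardo, Nucl. Phys. B **455**, 724 (1995); G. Delfino and P. Simonetti, Phys. Lett. B **383**, 450 (1996).
20. O. A. Castro-Alvaredo, M. Lencsés, I. M. Szécsényi and J. Viti, JHEP **12** (2019) 079.
21. P. Calabrese, F. H. L. Essler and M. Fagotti, Phys. Rev. Lett. **106**, 227203 (2011); D. Schuricht and F. H. L. Essler, J. Stat. Mech. (2012) P04017.
22. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
23. M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012).
24. K. Van Acoleyen, M. Mariën and F. Verstraete, Phys. Rev. Lett. **111**, 170501 (2013).
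25. A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix D.
26. D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004), and arXiv:math-ph/0411042.

# SUPPLEMENTARY MATERIAL

Section 1 reduces the problem to the light cone and bounds the number of excitations. Section 2 expands the initial state in clusters, and Section 3 follows them through their collisions. Section 4 derives the entanglement spectrum and Section 5 the oscillations. Section 6 treats the models (8) and (1).

Throughout, $\ell=\delta^{-2}$, and "negligible" means $O(\ell^{-\infty})$. All arguments apply to any sequence with $\delta^2t\to\tau>0$, which gives the stated uniformity.

## 1. Locality and a Priori Bounds

We use three published results.

- **Lieb–Robinson bound [22].** In time $t$ the support of an operator grows by at most $v_{\rm LR}t+r$. The error is $O(r^{-\infty})$ times a polynomial in $t$ and in the size of the support. This form survives conjugation with $\mathcal U$. We take $v_{\rm LR}\ge\max|v_a|$.
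- **Spectral flow [23].** The initial state is $U(\delta)|0\rangle$, where $i\partial_sU=\sum_xK_x(s)U$. The $K_x(s)$ are translates of an almost local Hermitian operator, smooth in $s$. Choosing $\langle0|K_x|0\rangle=0$, we have $-iK_0(0)|0\rangle=\phi$.
- **Entangling rate [24].** A Hamiltonian term $h$ on $r$ sites changes $S$ at a rate of at most $Cr\|h\|$.

**Dressing.** Treating the terms that cross the cut in the interaction picture gives $\mathcal U=(\mathcal U_L\otimes\mathcal U_R)u$, with $u$ almost local. A state $\Psi$ in our frame therefore has the physical Schmidt coefficients of $u\Psi$. The entropies $S$ of $\Psi$ and $u\Psi$ differ by $O(1)$.

**Truncation.** Keep in $U$ only the terms with $|x|\le R\ell$, and put $\Psi(t)=e^{-iHt}U(\delta)|0\rangle$. The true state is obtained from $\Psi(t)$ by a unitary generated by the omitted terms, spread by a distance $v_{\rm LR}t$. For $R>v_{\rm LR}\tau$ each of these acts on one side of the cut, up to negligible and summable tails. The Schmidt coefficients and $S$ thus change negligibly.

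For Theorem 1 we take $R=v_{\rm LR}\tau+2$. The same then holds for every cut at $|y|\le\ell$, and for the expectation values in Section 5.

**Number of excitations.** Smear the terms of $H$ in time with a function whose Fourier transform equals one at the origin and is supported inside the gap. This gives $H=\sum_xh_x$ with $h_x$ almost local, Hermitian and $h_x|0\rangle=0$ [25].

An almost local $D$ with $D|0\rangle=0$ is a rapidly convergent sum of strictly local operators with the same property. Hence

$$\|D\psi\|\le\sum_x\kappa(x)\|\nu_x\psi\|,\qquad \kappa(x)=O(|x|^{-\infty}).\tag{S1}$$

If also $D^\dagger|0\rangle=0$, the sum of the translates of $D$ is bounded by $C\mathcal N$ as a quadratic form. Applying this to the double commutator below, we get

$$c_0\mathcal N^2\le\sum_x\nu_xH\nu_x=\tfrac12\{\mathcal N,H\}-\tfrac12\sum_x[\nu_x,[\nu_x,H]]\le\tfrac12\{\mathcal N,H\}+C\mathcal N,$$

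and therefore

$$\|\mathcal N\psi\|\le C(\|H\psi\|+\|\psi\|).\tag{S2}$$

Write $U^\dagger h_xU=h_x+\delta\,r_x$. The $r_x$ are uniformly almost local and decay rapidly outside $[-R\ell,R\ell]$. Since $h_x|0\rangle=0$, we have $\langle0|r_x|0\rangle=O(\delta)$. It follows that $\langle H\rangle\le CR+o(1)$ and $\|H\Psi\|=O(1)$. Energy is conserved, so

$$\langle\mathcal N\rangle_t\le CR+o(1),\qquad \|\mathcal N\Psi(t)\|=O(1).\tag{S3}$$

Finally let $\mathcal M=2\sum_{x>0}\nu_x\log(1+x)$, which satisfies ${\rm Tr}\,e^{-\mathcal M}<\infty$ on the right half-chain. For $x>2(R+v_{\rm LR}\tau)\ell$ we have $\|\nu_x\Psi(t)\|=O(x^{-\infty})$. Hence

$$\langle\mathcal M\rangle_t\le[CR+o(1)]\log\ell,\qquad\|\mathcal M\Psi(t)\|=O(\log\ell).\tag{S4}$$

## 2. The Initial State as a Gas of Clusters

**Wave packets.** On configurations whose particles are separated by distances of order $\ell$, the map $\mathcal J$ is isometric and factorizes over disjoint regions, up to negligible errors. Commuting $H$ through the creation operators gives, for every $q$,

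$$\|(H\mathcal J-\mathcal JH_0)F\|\le C_q\sum_x|F(x)|\,\big(1+\min_{i\ne j}|x_i-x_j|\big)^{-q}.\tag{S5}$$

By non-stationary phase, a free packet with a smooth momentum amplitude decays rapidly away from its classical trajectories. Integrating Eq. (S5) in time then gives three facts.

- **(W1)** Packets that stay a distance of order $\ell$ apart evolve freely, up to negligible errors.
- **(W2)** If such packets have disjoint velocity ranges and are receding, then $\mathcal JF=W^+F$ up to a negligible error. If they are approaching, then $\mathcal JF=W^-F$.
- **(W3)** For a smooth amplitude $B$ supported on distinct velocities, $W^+B=e^{iHs}\mathcal Je^{-iH_0s}B+O(s^{-\infty})$. By the Lieb–Robinson bound, $W^+B$ is thus created from $|0\rangle$ by an almost local operator.

For almost local vectors orthogonal to $|0\rangle$, put $\langle\psi,\psi'\rangle_0=\sum_x\langle\psi|T^x\psi'\rangle$. Since $W^+$ is isometric, $\|W^+B\|_0$ is the $L^2$ norm of $B$ on the shell $P=0$. The amplitude $A$ of Eq. (2) describes the orthogonal projection of $\phi$ onto the span of these vectors. Condition (D) says that this projection is $\phi$ itself.

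Tile $[-R,R]$ with intervals $I$ of length $\eta$. Choose smooth functions $0\le f_I\le1$ supported inside $I$, such that $f=\sum_If_I$ has $\|1-f\|_2\le\eta$ on $[-R,R]$. Put

$$\phi_I=\delta\sum_xf_I(x/\ell)\,T^x\phi,\qquad\text{so that}\qquad \|\phi_I\|^2\to\|f_I\|_2^2\,\chi.$$

**Lemma 1.** *Up to a phase,*

$$\Psi(0)=\mathcal Z^{-1/2}\bigotimes_I(|0\rangle+\phi_I)+O(\sqrt\eta)+o(1),$$

*where the normalization is $\mathcal Z=e^{2R\chi}+O(\eta)+o(1)$. Replacing $\phi$ by $\tilde\phi$ adds an error $O(\|\phi-\tilde\phi\|_0)$.*

*Proof.* Compare $U(s)$ with $U'(s)=\exp[-is\sum_xf(x/\ell)K_x(0)]$. By Duhamel's formula, the distance between the two states is, up to a phase, at most $\delta$ times the largest standard deviation of the difference of the generators in $U'(s)|0\rangle$. That state has rapidly decaying correlations, so the variance is at most $C\ell(\|1-f\|_2^2+\delta^2)$. The distance is therefore $O(\eta)+O(\delta)$.

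Up to negligible terms, $U'(\delta)$ is the tensor product of the operators $e^{-iG_I}$, where $G_I=\delta\sum_xf_I(x/\ell)K_x(0)$. The fourth moment of $G_I$ in the product vacuum is $O(\eta^2)+o(1)$. Hence $e^{-iG_I}|0\rangle=|0\rangle+\phi_I+O(\eta)+o(1)$.

For products of unit vectors, the squared distance minimized over a phase is at most the sum of the squared distances of the factors. There are $O(1/\eta)$ factors, which gives the first claim. The same inequality gives the last one. ∎

**Cells.** Consider the Poisson process of points $(X,c)$ with $|X|\le R$ and intensity $dX\,d\mu$. Each point emits the lines $X+v_js$, $0\le s\le\tau$. Call a configuration *generic* if its birthplaces are distinct, no three lines meet at a positive time, and no two meet at $s=\tau$.

Lines from one cluster never meet again. For given momenta, each violation of genericity is therefore a nontrivial linear relation between birthplaces. So the generic configurations form an open set of probability one.

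Fix $\epsilon>0$ and make the following choices in order.

1. Choose a compact set of clusters carrying all but $\epsilon^2$ of $\mu$. On it $k$ is bounded, the velocities are distinct, $p_j\ne0$ whenever $k\ge2$, and (E) holds if assumed.
2. Choose a compact set $G$ of generic configurations of these clusters, with probability $1-O(\epsilon)$ and closed under deletion of points.
3. Choose $\eta\le\epsilon^2$ small enough for Lemma 2 below.
4. Approximate $A$ in $L^2$, to within $O(\epsilon)$, by a finite sum of smooth amplitudes $A_\beta$. Their supports are disjoint, have diameter at most $\eta$, and meet the set of step 1. For $k=1$ take $A_\beta(0)=g_a$.

Since $\int E^2d\mu\le\|V_0|0\rangle\|_0^2<\infty$, with the vacuum component again removed, we can keep the second moment of the energy bounded uniformly in $\epsilon$. In particular $\int k\,d\mu<\infty$.

From now on $\approx$ denotes equality up to an error whose upper limit as $\delta\to0$ vanishes with $\epsilon$. Vectors are compared in norm.

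A *cell* is a pair $(I,\beta)$, with vector $\phi_{I\beta}=\delta\sum_xf_I(x/\ell)T^xW^+A_\beta$. Under (D), Lemma 1 gives

$$\Psi(0)\approx\sum_\xi\Psi_\xi(0),\qquad\Psi_\xi(0)=\mathcal Z^{-1/2}\bigotimes_{(I,\beta)\in\xi}\phi_{I\beta},\tag{S6}$$

where $\xi$ runs over sets of cells with at most one cell per interval. The terms are asymptotically orthogonal. Their weights $\|\Psi_\xi\|^2$ describe independent occupation of the intervals, so they reproduce the Poisson law of the occupied cells up to $O(\epsilon)$. We may therefore keep only the *good* $\xi$, those whose cells contain a configuration of $G$.

## 3. Propagation through Collisions

**Lemma 2.** *Assume (C). For small $\eta$ and good $\xi$, up to a negligible error,*

$$\Psi_\xi(t)=\mathcal Z^{-1/2}\mathcal J\Big[\mathsf S_\xi\,e^{-iH_0t}\prod_{(I,\beta)\in\xi}\delta\,\hat f_I(P_\beta)A_\beta\Big].\tag{S7}$$

*Here $\hat f_I(P)=\sum_yf_I(y/\ell)e^{-iyP}$, and $\mathsf S_\xi$ is the product of the factors $\mathsf S_{a_ia_j}(p_i,p_j)$ over all pairs of lines that have crossed. For a single cluster, (C) is not needed.*

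*Proof.* There are only polynomially many choices of the birth sites $y$, so it suffices to treat each choice with a uniformly negligible error.

Take a generic configuration, and place a time window at $s=0$ and around each crossing time. Within a window, group the lines into newborn clusters, colliding pairs and single particles. Make each window so short that different groups stay farther apart than $2v_{\rm LR}$ times its length. Outside the windows all lines are a positive distance apart. This structure persists in a neighbourhood of the configuration. By compactness of $G$, for small $\eta$ one such structure serves for all positions and momenta in the cells of a good $\xi$.

Outside the windows the evolution is free, by (W1). At the start of a window, expand the smooth joint amplitude in a Fourier series, multiplied by one-particle cutoff functions. Truncating at order $\sqrt\ell$ makes a negligible error and does not move the packets on the scale $\ell$. Each term is a product over the groups. The vacuum is an invariant product state, so by the Lieb–Robinson bound the groups evolve independently during the window.

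A single particle evolves freely. A newborn cluster is $W^+A_\beta$, which by (W2) has become a free packet at the end of the window. A colliding pair enters as $\mathcal JF=W^-F=W^+(\mathsf SF)$, by (W2) and (C). By (W2) again it leaves as $\mathcal J$ of the freely evolved $\mathsf SF$.

After resummation the amplitude is again smooth, so we can continue to the next window. There are finitely many windows. ∎

The vectors (S7) for different $\xi$ are orthogonal up to negligible terms, even after multiplication by further smooth functions of the momenta. Indeed, undoing the free evolution leaves wave functions with disjoint supports in position or in momentum.

## 4. The Entanglement Spectrum

Fix a cut. In Eq. (S7) each particle is confined to a box of length $O(\eta\ell)$. We discard the $\xi$ that have a box within $\eta\ell$ of the cut, whose total weight is $O(\eta)$. Let $N(\xi)$ be the number of split clusters. A cluster born at $X$ is split for an interval of $X$ of length $(v_k-v_1)\tau$. So $N$ is asymptotically Poissonian with mean $\Gamma\tau$.

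Regard a vector as a matrix between the left and right spaces, and write $\|\cdot\|_q$ for its Schatten norms. Then $\|\cdot\|_2$ is the vector norm, and $\|\cdot\|_\infty^2$ is the largest Schmidt weight.

**Lemma 3.** *We have $\|\Psi_\xi(t)\|_\infty=O(\ell^{-N/2})$. For each $\epsilon'>0$, $\Psi_\xi(t)$ is negligibly close to a matrix of rank at most $\ell^{N+\epsilon'}$.*

*Proof.* On the boxes, $\mathcal J$ is a product of left and right isometries, so we may work with the wave function. Free evolution is a product of left and right unitaries. So is each term in the absolutely convergent Fourier series of $\mathsf S_\xi$. For the norm bound it thus suffices to take $\mathsf S_\xi=1$, and then the matrix is a tensor product over clusters.

An unsplit cluster has norm $O(1)$. A split cluster has the kernel $\delta\hat f_I(P_L+P_R)A_\beta$. Since $\int|\hat f_I|\,dP=O(1)$, its row and column integrals are $O(\delta)$. Schur's test gives a norm $O(\ell^{-1/2})$.

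For the rank, truncate the Fourier series of $\mathsf S_\xi\prod A_\beta$ at a small power of $\ell$. In each term an unsplit cluster is a single product. A split cluster is a sum of $O(\ell)$ products $e^{-iyP_L}e^{-iyP_R}$. ∎

**Proof of Theorem 1(i).** Let $w(\alpha)=\sum_{j>\ell^\alpha}\lambda_j$, computed first for $\Psi(t)$. This is the squared distance from $\Psi(t)$ to the matrices of rank at most $\ell^\alpha$.

Let $\Psi_>$ be the sum of the terms with $N>\alpha$. By Lemma 3 the remaining terms have rank below $\ell^\alpha$, so $w(\alpha)$ is asymptotically at most $\|\Psi_>\|^2$. Conversely, any $\psi$ with $\|\psi\|\le1$ and rank at most $\ell^\alpha$ satisfies

$$|\langle\Psi_>|\psi\rangle|\le\ell^{\alpha/2}\|\Psi_>\|_\infty\to0.$$

Testing $\Psi(t)-\psi$ against $\Psi_>$ gives the opposite inequality. Hence $w(\alpha)\to{\rm Prob}(N>\alpha)$.

The unitary $u$ can be approximated by a strictly local one, which changes ranks by a bounded factor. The limit is therefore the same for the physical spectrum.

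The bound $\lambda_j\le1/j$ and Gibbs' inequality give, for any $\epsilon'>0$,

$$\sum_j\lambda_j\log j\le S\le(1+\epsilon')\sum_j\lambda_j\log j+\log\sum_jj^{-1-\epsilon'}.\tag{S8}$$

Here $\sum_j\lambda_j\log j=\log\ell\int_0^\infty w(\alpha)\,d\alpha$. At most $Ce^L$ right basis states have $\mathcal M\le L$. Thus Eq. (S4) and Chebyshev's inequality give $w(\alpha)\le C/\alpha^2$ for $\alpha\ge1$. By dominated convergence, $\int w\,d\alpha$ tends to the mean $\Gamma\tau$ of $N$. This proves Eq. (4). ∎

**Proof of Eq. (6).** Under (E), the birthplace of a cluster always lies between its extreme particles. The lines of an unsplit cluster therefore never leave their side of the cut. For $N(\xi)=0$ the factor $\mathsf S_\xi$ factorizes, and so does $\Psi_\xi$.

Left and right unsplit clusters are born in different intervals. Up to terms of small weight, the sum over these $\xi$ is thus a product vector:

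$$\Psi(t)\approx\Phi_L\otimes\Phi_R+\Psi_{\rm split},\qquad\|\Phi_L\otimes\Phi_R\|^2\approx e^{-\Gamma\tau},\qquad\|\Psi_{\rm split}\|_\infty\to0.\tag{S9}$$

For $n>1$ we have $\|\cdot\|_{2n}\le\|\cdot\|_\infty^{1-1/n}\|\cdot\|_2^{1/n}$. So neither $\Psi_{\rm split}$ nor the error contributes to ${\rm Tr}\rho^n=\|u\Psi(t)\|_{2n}^{2n}$.

The sites near the cut are in the vacuum, so $u$ merely supplies a tensor factor with the Schmidt spectrum of the ground state. Hence

$${\rm Tr}\rho^n\to e^{-n\Gamma\tau}\,{\rm Tr}\rho_{\rm gs}^n,\tag{S10}$$

which is Eq. (6). ∎

**Proof of Eq. (9).** We now use neither (C) nor (D). Let $\Xi=\sum\phi_{I\beta}$, summed over the cells that are split at time $t$. Then $\|\Xi\|^2\approx\Gamma\tau$. Since $A$ describes the orthogonal projection of $\phi$, Lemma 1 gives $|\langle\Xi|\Psi(0)\rangle|\approx e^{-R\chi}\,\Gamma\tau$.

Each term of $\Xi$ is a single cluster, so Lemmas 2 and 3 give $\|e^{-iHt}\Xi\|_\infty=O(\ell^{-1/2})$. Using $e^{-iHt}\Xi$ as the test vector in place of $\Psi_>$, we find

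$$\liminf w(\alpha)\ge\Gamma\tau\,e^{-2R\chi}\qquad(0<\alpha<1).$$

The lower bound follows from Eq. (S8) on letting $R\downarrow v_{\rm LR}\tau$. The upper bound follows from $S\le\langle\mathcal M\rangle+\log{\rm Tr}\,e^{-\mathcal M}$ and Eq. (S4), with the same $R$. ∎

## 5. Oscillations

The oscillations have size $\delta$, whereas Eq. (S6) has an error that is only $o(1)$. Averaging over translations bridges this gap.

Take $n\ge1$ replicas, and let $\Sigma_y$ permute them cyclically on the sites $x>y$. Let $O$ be almost local on the replicated chain, with $\langle0|O|0\rangle=0$, and put $Q_y=\Sigma_yO_y$. Write $|a,r\rangle$ for $|a\rangle$ in replica $r$.

**Lemma 4.** *Under (A)–(D),*

$$\langle Q_0\rangle_t=\delta\sum_{a,r}\Big[\Lambda_ag_ae^{-im_at}\langle0|Q_0|a,r\rangle+\overline{\Lambda_ag_a}\,e^{im_at}\langle a,r|Q_0|0\rangle\Big]+o(\delta).$$

*Here $\Lambda_a=e^{-\gamma_a\tau}$ for $n=1$. If (E) holds, $\Lambda_a=e^{-n\Gamma\tau}$ for $n\ge2$.*

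*Proof.* Split $O$ into an almost local part that annihilates $|0\rangle$ and one whose adjoint does. After taking the adjoint, the second part has the same form as the first, with $\Sigma$ inverted. So we may assume $O|0\rangle=0$.

*Averaging.* Choose a smooth $\zeta\ge0$ supported in $(-1,1)$ with $\int\zeta=1$. By translation invariance of the untruncated state, up to a negligible error,

$$\delta^{-1}\langle Q_0\rangle_t=\langle Y\rangle_t,\qquad Y=\delta\sum_y\zeta(y/\ell)\,Q_y.$$

Equation (S1) and the Cauchy–Schwarz inequality give $\|Y\psi\|\le C\|\mathcal N^{1/2}\psi\|$.

Approximate the ket $\Psi(t)^{\otimes n}$ by the sum over $n$-tuples of good $\xi$. We also discard tuples in which boxes from different replicas come within $\eta\ell$ of each other, whose weight is $O(\eta)$. The norm $\|\mathcal N\,\cdot\|$ is bounded on the exact state by Eq. (S3). It is bounded on the approximation, uniformly in $\epsilon$, by Eq. (S2) and the bound on the second moment of the energy. Since $\|\mathcal N^{1/2}\psi\|^2\le\|\psi\|\,\|\mathcal N\psi\|$, the approximation remains valid after applying $Y$.

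*Action of $Y$.* The operator $O_y$ acts appreciably only when $y$ is near a particle, say at $x_i$. It then produces either the local vacuum or an almost local vector orthogonal to it. Vectors of the second kind at distant $x_i$ are almost orthogonal, so together they contribute $O(\delta)$ in norm.

In the first case the particle is removed, and its coordinate is summed with the weight $\delta\,\zeta(x_i/\ell)\langle0|Q_0|a,r\rangle$, up to a vanishing error. This restricts its momentum to $|p_i|\lesssim1/\ell$. Members of clusters with $k\ge2$ have momenta away from zero and drop out.

For a particle at rest in the interval $I$, we have $\varepsilon_a(p_i)t=m_at+o(1)$ because $v_a(0)=0$. By Eq. (S7), its removal yields the factor

$$g_ae^{-im_at}\,s_{aI}(\xi)\int\zeta f_I .$$

Here $\xi$ denotes the remaining clusters of that replica, and $s_{aI}(\xi)$ is the product of $\mathsf S_{aa_j}(0,p_j)$ over their lines that crossed $I$. This product is constant on the cells up to an error that vanishes with $\eta$. On the remaining particles $\Sigma_y$ acts as $\Sigma_{y_I}$, for any fixed $y_I\in\ell I$. Therefore

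$$Y\Psi(t)^{\otimes n}\approx\sum_{a,r}\langle0|Q_0|a,r\rangle\,g_ae^{-im_at}\sum_I\Big(\int\zeta f_I\Big)\,\Sigma_{y_I}\big[\Psi\otimes\dots\otimes\Psi^{aI}\otimes\dots\otimes\Psi\big],$$

with $\Psi^{aI}=\sum_\xi s_{aI}(\xi)\Psi_\xi(t)$ in replica $r$. We have restored the configurations that are discarded once the particle at rest is added. By Mecke's formula for the Poisson process, their weight averaged over $I$ vanishes with $\epsilon$. Note also that $\sum_I\int\zeta f_I\approx1$.

*Overlap for $n=1$.* By orthogonality, $\langle\Psi|\Psi^{aI}\rangle$ is approximately the Poisson average of $s_{aI}$. This is a product of one factor $s(X,c)$ per cluster, so its average is

$$\exp\Big[-\int dX\,d\mu\,(1-s)\Big]=e^{-\gamma_a\tau}.$$

In the last step we substituted $z=(y_I/\ell-X)/\tau$.

*Overlap for $n\ge2$.* The overlap is the trace of a product of $2n$ matrices, for the cut at $y_I$. By Hölder's inequality it is bounded by the product of their norms $\|\cdot\|_{2n}$. As in Eq. (S9), all terms containing a split cluster drop out.

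If no cluster is split, (E) implies that no line has crossed the cut, so $s_{aI}=1$. All $2n$ matrices then reduce to $\Phi_L\otimes\Phi_R$ or its adjoint, and the trace is $\approx e^{-n\Gamma\tau}$. ∎

**Proof of Eqs. (5) and (7).** The case $n=1$ is Eq. (5).

For $n\ge2$ we have $\mathcal T_n=(u^\dagger)^{\otimes n}\Sigma_0u^{\otimes n}$. The terms of the replicated Hamiltonian far from the cut commute with it, up to rapidly decaying errors. So $Q_0=i[H,\mathcal T_n]$ has the form required in Lemma 4, with zero vacuum expectation value.

Moreover $\langle0|Q_0|a,r\rangle=-im_a\langle0|\mathcal T_n|a\rangle$ for every $r$. Reversing the order of the replicas exchanges $\mathcal T_n$ and $\mathcal T_n^\dagger$, so $\langle a,r|Q_0|0\rangle$ is the complex conjugate of this number. Lemma 4 gives

$$\frac d{dt}{\rm Tr}\rho^n=2n\delta\,e^{-n\Gamma\tau}\,{\rm Re}\sum_a(-im_a)\,g_a\langle0|\mathcal T_n|a\rangle e^{-im_at}+o(\delta).$$

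On dividing by Eq. (S10) the exponential cancels, and Eq. (7) follows. ∎

## 6. Verification of the Hypotheses

We use the following results of Ref. [26]. A sufficiently weak, translation-invariant, finite-range perturbation of a decoupled gapped chain has a unique gapped ground state. An isolated nondegenerate one-site level of the decoupled chain gives rise to a single isolated particle band.

### 6.1 The chain (8)

For large $M$, condition (A) follows from Ref. [26] and a direct bound on the hopping and interaction terms by $\mathcal N$. Condition (B) holds with $b^\dagger_x=d_x^\dagger$ and $\varepsilon(p)=M-2\cos p$.

Two particles with momenta $P/2\pm q$ are described by a Jacobi matrix in their distance $r\ge1$. It has hopping $-2\cos(P/2)$, boundary condition $\psi_0=0$, and potential $U_r$ at $r=1,2$. There is one scattering channel, and $\mathsf S$ is minus the ratio of a Jost function and its conjugate. This ratio is smooth when $\cos(P/2)\sin q\ne0$, which is exactly the condition that the velocities differ. This proves (C).

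The vector $\phi$ contains only one- and two-particle components. At $P=0$, the inequality $|\psi_r|^2\le r\sum_j|\psi_j-\psi_{j-1}|^2$ gives

$$\sum_r|U_r||\psi_r|^2<2\sum_j|\psi_j-\psi_{j-1}|^2\qquad(\psi\ne0).$$

The right side is the kinetic energy measured from the lower band edge. So there is no bound state below the band and no resonance at its edge. The substitution $\psi_r\to(-1)^r\psi_r$ treats the upper edge. The scattering states are therefore complete at $P=0$, which is (D). Pairs have velocities $\pm2\sin p$, which gives (E).

A nonzero solution of the Jacobi equation cannot vanish at both $r=0$ and $r=1$. Hence the pair amplitude is nonzero for $0<p<\pi$, and $\Gamma>0$. The absence of an edge resonance gives $\mathsf S(0,p)\to-1$ as $p\to0$, so ${\rm Re}\,\gamma>0$. Also $g=1/(M-2)$.

Finally, $u=e^{i\vartheta\sigma^w_0\sigma^w_1}$. Acting on two spins, each in the state $|0\rangle+z|1\rangle$, it produces the concurrence $\sin2\vartheta\,(1-\langle\sigma^w\rangle^2)$. This changes at first order in real $z$. Since ${\rm Tr}\rho^n$ has a nonzero derivative with respect to the concurrence, $\hat F^{\mathcal T_n}\ne0$.

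### 6.2 The Ising chain in a strong field

Put $h=(h_x^2+h_z^2)^{1/2}$, $J=1/h$, $\mathsf c=h_x/h$ and $\mathsf s=h_z/h$. Divide $H$ by $h$ and quantize along the field. Up to a constant,

$$H=2\mathcal N-J\sum_j\sigma^x_j\sigma^x_{j+1},\qquad\sigma^x=\mathsf c\,(1-2\nu)+\mathsf s\,(d+d^\dagger),\qquad V=-\sum_j\sigma^x_j.$$

**Conditions (A) and (B).** For small $J$ the gap stays open [26], and the spectral flow in $J$ defines $\mathcal U$. Its generator at $J=0$ removes the terms that change $\mathcal N$. That generator is

$$\mathcal G=\sum_j\Big[\tfrac14\mathsf s^2\,d_j^\dagger d_{j+1}^\dagger+\tfrac12\mathsf{sc}\big((1-2\nu_j)d^\dagger_{j+1}+d_j^\dagger(1-2\nu_{j+1})\big)\Big]-{\rm h.c.}$$

In the new frame $H=2\mathcal N+JH_1+O(J^2)$. Here $H_1$ is an XXZ chain with hopping $-\mathsf s^2$. The remainder is a sum of uniformly almost local terms that annihilate the vacuum. The form bound of Section 1 gives $H\ge(2-CJ)\mathcal N$, so (A) holds.

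Filter $d_x^\dagger$ in time onto the isolated band near energy 2, and orthonormalize its translates. This gives (B), with

$$b_x^\dagger|0\rangle=d_x^\dagger|0\rangle+O(J^2),\qquad v(p)=2J\mathsf s^2\sin p+O(J^2).$$

There is no first-order correction to $b_x^\dagger|0\rangle$ because $H_1$ conserves $\mathcal N$. Reflection symmetry gives $v(0)=0$.

**Pair creation.** In the new frame $V$ becomes $V+J[V,\mathcal G]+O(J^2)$. Using $[d^\dagger,1-2\nu]=2d^\dagger$, the part of $[V,\mathcal G]$ that raises $\mathcal N$ by two is

$$(\mathsf{cs}^2-2\mathsf{cs}^2)\sum_jd_j^\dagger d^\dagger_{j+1}.$$

No part raises it by three. Modulo one-particle vectors and vectors of zero norm $\|\cdot\|_0$, we therefore have

$$\phi=-\tfrac14J\,\mathsf{cs}^2\,d_0^\dagger d_1^\dagger|0\rangle+O(J^2).$$

Fix a smooth two-particle amplitude $B$ supported where $\sin p_1\ne\sin p_2$. The Lieb–Robinson velocity, the group velocities and the constants in Eq. (S5) are all of order $J$. So (W3) holds uniformly in $J$ when time is measured in units of $1/J$. Over a fixed time in these units, the $O(J^2)$ remainder of $H$ has a vanishing effect.

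Hence, as $J\to0$, the vector $W^+B$ converges to the out state $W_1^+B$ of $H_1$, with uniform almost locality. One-particle vectors are orthogonal to $W^+B$. It follows that

$$\langle W^+B,\phi\rangle_0=-\tfrac14J\,\mathsf{cs}^2\,\big\langle W_1^+B,\,d_0^\dagger d_1^\dagger|0\rangle\big\rangle_0+o(J).$$

As in Section 6.1, the scattering solutions of $H_1$ do not vanish at distance $r=1$. The last scalar product is thus nonzero for a suitable $B$. For $\mathsf{cs}\ne0$ and small $J$, the measure $\mu$ therefore gives positive weight to pairs with distinct velocities, and $\Gamma>0$. This completes the proof of Theorem 2. ∎
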